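\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Pb}{\operatorname{Prob}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Ballistic fronts of L\'evy walks with velocity fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Velocity fluctuations smear the front of a L\'evy walk. The smeared front is commonly described as a Gaussian hump made of walkers that have never been scattered. We derive the front of the full propagator for every flight-time exponent $\gamma>0$, every age $t_a$ of the ensemble, and noise of general shape that grows as $t^H$, $1/2\le H<1$. For $\gamma>1$ the accepted description holds only if $t_a\gg t^H$. A non-equilibrated ensemble has instead a step-like front, higher by a factor of order $t^H$. For Gaussian noise and the standard flight-time distribution we also find the slope of the propagator in the ballistic region, and from it a sharp criterion. Humps exist at every age if $\gamma H<1$; otherwise they require an age above a critical value proportional to $t^H/\sqrt{\ln t}$. For white noise and a non-equilibrated start, a hump thus exists exactly when $\gamma<2$. It lags behind the light cone and has a power-law shape.
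\end{abstract}

\maketitle

\section{Introduction}

Many transport processes are faster than diffusion and yet are carried by particles of finite speed. Their basic model is the L\'evy walk \cite{rmp}. In one dimension the walker flies with speed $v_0$ for a random time, picks a new direction by tossing a fair coin, and flies again. Flight times have a probability density function (PDF) $\psi$ with a power-law tail. In suitable units of time,
\begin{equation}
\Psi(\tau)=\int_\tau^\infty\psi(\tau')\,d\tau'\sim\tau^{-\gamma},\qquad \gamma>0,
\label{tail}
\end{equation}
where $\sim$ means that the ratio tends to one. The propagator $P(x,t)$ is cut off at the light cone $|x|=v_0t$.

Real speeds fluctuate, and the cutoff is then smeared. Denisov, Zaburdaev and H\"anggi \cite{dzh}, building on Ref.~\cite{prl}, proposed to read the nature of the fluctuations from this region. In their model $A$ the speed is redrawn at collisions, and in their model $B$ white noise of intensity $D$ is added to the velocity. They identified the propagator near the cone with the density of walkers that are still in their first flight. For model $B$ this is
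\begin{equation}
P_{\rm hump}(x,t)=\frac{\Phi(t)}{2\sqrt{2\pi Dt}}\,e^{-(x-v_0t)^2/2Dt},
\label{old}
\end{equation}
where $\Phi(t)$ is the probability that the first flight outlasts $t$. The predicted height of the hump is $t^{1/2-\gamma}$ for equilibrated and $t^{-1/2-\gamma}$ for non-equilibrated initial conditions. The review \cite{rmp} likewise describes the humps as Gaussian for both initial conditions.

Later work has treated the scattered walkers, without in-flight noise. For $\gamma>1$ their density on the scale $x\propto t$ is $t^{-\gamma}$ times an infinite density \cite{reb,wsdb}, which is explained by a single big jump \cite{vez}. For $\gamma<1$ and a non-equilibrated start, Wang, H\"oll and Barkai \cite{whb} found that the density next to the cone is proportional to the renewal rate. With exponential flight times and white noise, side peaks are transient \cite{malakar}. We know of no derivation of the noisy front for power-law flights that includes the scattered walkers, and of no criterion for the existence of a hump.

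We supply both. Result~2 gives the front for all $\gamma$, all ages and general noise, and shows when Eq.~(\ref{old}) is valid. When it is not, the leading term for $\gamma>1$ can be a monotone step, and the existence of a hump is decided by smaller terms. Result~3 determines these terms, and Result~4 turns them into a sharp criterion, with the position and shape of the hump.

Section II introduces the models. Section III gives an exact representation of the propagator for any age. Section IV contains the results and their proofs, and Sec.~V concludes.

\section{Models}

Let $L$ be the time spent flying to the left during $[0,t]$. The position of the walker is
\begin{equation}
x=v_0(t-2L)+W,
\end{equation}
where $W$ is the displacement due to noise. Fix $1/2\le H<1$ and put
\begin{equation}
b=\sqrt D\,t^H,\qquad \sigma=\frac{b}{2v_0},\qquad z=\frac{v_0t-x}{2v_0},\qquad y=\frac z\sigma .
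\end{equation}
Thus $y$ is the distance behind the right front in units of the noise width $b$. The left front is its mirror image. Values $H>1/2$ describe correlated fluctuations. For example, the sound peaks of anharmonic chains are predicted to broaden as $t^{2/3}$ \cite{spohn}.

\subsection{Model R: noise renewed at collisions}

A flight that occupies a time $\theta_i$ within $[0,t]$ displaces the walker by $\pm(v_0\theta_i+\sqrt D\,\theta_i^H\xi_i)$. The $\xi_i$ are independent, with a common PDF $f$ of zero mean and unit variance. We assume that $f$ is continuously differentiable and that $f$ and $f'$ decay faster than any power. This is the flight-by-flight scheme of Ref.~\cite{dzh} with a general self-similar noise kernel.

\subsection{Model P: persistent Gaussian noise}

Here the noise ignores the collisions. The displacement $W$ is independent of the flights and is Gaussian with variance $b^2$. We then write $f$ for the standard normal PDF. For $H=1/2$ and Gaussian $f$, both models coincide with model $B$ of Ref.~\cite{dzh}.

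\section{Exact representation of propagators}

Below, $C$ and $c$ are positive constants that do not depend on $t$, the age or the position. The symbol $o(1)$ refers to $t\to\infty$, uniformly in the other variables. An overline denotes the Laplace transform, and $*$ the convolution of the underlying measures.

\subsection{Initial conditions}

Let $F_n(l)$ be the probability that $n$ flight times sum to at most $l$, with $F_0=1$, and let $U(l)=\sum_{n\ge0}F_n(l)$ be the renewal function. We use the following standard facts \cite{feller}. The function $U$ is subadditive. The number $N(l)$ of renewal epochs in $[0,l]$, the origin included, satisfies $\langle N^k\rangle\le k!\,U(l)^k$. For $\gamma>1$, with $\mu$ the mean flight time, $U(l'+l)-U(l')\sim l/\mu$ as $l\to\infty$, uniformly in $l'\geq0$. For $\gamma<1$, $U(l)\sim l^\gamma\sin(\pi\gamma)/(\pi\gamma)$.

The ensemble is created at time $-t_a$, and displacements are counted from time $0$. The remainder of the flight in progress at time $0$ has the survival probability
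\begin{equation}
\Phi(\tau)=\int_{[0,t_a]}\Psi(t_a-t'+\tau)\,dU(t')
\label{Phi}
\end{equation}
and the PDF $\varphi=-\Phi'$. The mean number of collisions in $(0,l]$ is
\begin{equation}
V_a(l)=(\varphi*U)(l)=U(t_a+l)-U(t_a)\le U(l).
\end{equation}
The non-equilibrated start is $t_a=0$. For $\gamma>1$ we also allow the equilibrated start $t_a=\infty$, where $\Phi(\tau)=\mu^{-1}\int_\tau^\infty\Psi$ and $V_a=l/\mu$. Equations (\ref{tail}) and (\ref{Phi}) give, for fixed $0<p<1$ and uniformly in $t_a$,
\begin{equation}
\Phi(pt)\le[p^{-\gamma}+o(1)]\,\Phi(t).
\label{reg}
\end{equation}
They also give $\Phi(t)\sim U(t_a)\Psi(t)$ when $t_a=o(t)$.

\subsection{Distribution of the time spent flying to the left}

We use the classical sojourn-time argument of Tak\'acs \cite{takacs}. Let $R(l)$ be the time spent flying to the right up to the moment when the time spent flying to the left exceeds $l$. Then
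\begin{equation}
G(l)\equiv\Pb[L\le l]=\Pb[R(l)\ge t-l].
\label{G}
\end{equation}
After a collision, the next left flight is preceded by a run of $m\ge0$ right flights with probability $2^{-m-1}$. The mean of $m$ is one, and the duration of the run has the transform
\begin{equation}
\kappa(s)=\frac1{2-\overline\psi(s)}=\frac1{1+s\overline\Psi(s)}.
\end{equation}
Let $\Delta_n(r)$ be the probability that $n$ such runs last less than $r$ in total while $n+1$ runs do not. Its transform is $\kappa^{n+1}\overline\Psi$. Put $\Delta_n^a=\varphi*\Delta_n$.

For a walk that starts at a collision, $R(l)$ is the sum of $N(l)$ runs, and $N(l)>n$ with probability $F_n(l)$. Hence $\Pb[R(l)\ge r]=\sum_nF_n(l)\Delta_n(r)$. In the aged walk, the first flight advances either the right or the left clock. Therefore, for $0\le l<t$ and $r=t-l$,
\begin{equation}
2G(l)=\Phi(r)+\sum_{n\ge0}\big[F_n(l)\,\Delta_n^a(r)+(\varphi*F_n)(l)\,\Delta_n(r)\big].
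\label{exact}
\end{equation}
In model P the PDF of $z$, $\cP(z)=2v_0P(x,t)$, is
\begin{equation}
\cP(z)=\int g(z-l)\,dG(l),\qquad g(z)=\frac{e^{-z^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}.
\label{conv}
\end{equation}

\section{Asymptotic analysis}

\subsection{Walkers near the cone}

In this subsection and the next, $\psi$ is any PDF that obeys Eq.~(\ref{tail}). Define
\begin{equation}
\Lambda(l)=\tfrac12\Phi(t)+\tfrac12\Psi(t)\,[U(l)+V_a(l)].
\label{Lambda}
\end{equation}
Note that $\Lambda\ge ct^{-\gamma}$ and, by subadditivity, $\Lambda(jl)\le2j\Lambda(l)$ for $j=1,2,\dots$. Let $\theta=\max_i\theta_i$ be the longest flight within $[0,t]$.

\medskip\noindent\textbf{Result 1.} \emph{Fix $0<\beta<1$. Uniformly in $t_a$ and in $0\le l\le t^\beta$:}

(i) \emph{$G(l)\sim\Lambda(l)$.}

(ii) \emph{For each $\epsilon>0$, the probability that $L\le l$ and no right flight has $\theta_i\ge(1-\epsilon)t$ is $o(\Lambda(l))$.}

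(iii) \emph{For each $M$ there is $\delta>0$ such that $\Pb[L\le l,\ \theta<\delta t]=O(t^{-M})$.}

\medskip
For $t_a=0$ and $\gamma<1$, part (i) is the integrated form of the law found in Ref.~\cite{whb}. The proof adapts the usual truncation argument for a single big jump \cite{dds}.

\emph{Proof.} Write $R(l)=\zeta_0+\zeta_1+\dots+\zeta_\nu$. Here $\zeta_0$ is the duration of the first flight if it points to the right, and zero otherwise. The others are the later right flights; they have the PDF $\psi$ and are independent of $(\zeta_0,\nu)$. Each left flight after a collision is preceded by a geometric number of right flights with mean one. So
\[
\langle\nu\rangle=\tfrac12[U(l)+V_a(l)],\qquad \langle\nu^k\mid\zeta_0\rangle\le C_kU(l)^k .
\]
The small parameter is $\omega=t^{-1}U(t^\beta)\int_0^t\Psi$. By Eq.~(\ref{tail}) and the growth of $U$, we have $\omega\le t^{-\eta}$ for some $\eta>0$ and large $t$.

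Call a flight long if it exceeds $\delta t$. Since $U(l)\Psi(\delta t)\le C_\delta\omega$, Eq.~(\ref{reg}) bounds the mean number of pairs of long flights by
\begin{equation}
C\big[\Phi(\delta t)+U(l)\Psi(\delta t)\big]U(l)\Psi(\delta t)=o(\Lambda(l)).
\label{pairs}
\end{equation}
Let $\Sigma$ be the sum of those $\zeta_1,\dots,\zeta_\nu$ that are not long. To reach $2k\delta t$, its partial sums must gain at least $\delta t$ in each of $k$ successive blocks. The strong Markov property and Markov's inequality give
\[
\Pb[\Sigma\ge2k\delta t]\le\Big\langle\Big(\frac{\nu}{\delta t}\int_0^t\Psi\Big)^k\Big\rangle\le C\omega^k .
\]
Given a small $\epsilon$ and $M>\gamma$, take $k>M/\eta$ and $\delta=\epsilon/2k$. Then $\Pb[\Sigma\ge\epsilon t]=O(t^{-M})$. The event in (iii) forces $\Sigma\ge t-l-2\delta t\geq\epsilon t$, which proves (iii).

Outside an event of probability $o(\Lambda(l))$, there is at most one long flight and the other right flights total at most $2\epsilon t$. Then $R(l)\ge t-l$ requires a flight longer than $(1-3\epsilon)t$, and this flight starts before time $3\epsilon t$. This proves (ii).

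The mean number of the $\zeta_i$ that exceed $pt$ is $\frac12\Phi(pt)+\langle\nu\rangle\Psi(pt)$, which equals $\Lambda(l)$ at $p=1$. With $p=1-3\epsilon$ we get $G\le[(1-3\epsilon)^{-\gamma}+o(1)]\Lambda$. Conversely, one $\zeta_i>t$ implies $L\le l$, so Bonferroni's inequality and Eq.~(\ref{pairs}) give $G\ge[1-o(1)]\Lambda$. Letting $\epsilon\to0$ proves (i). \hfill$\square$

\subsection{Shape of the front}

\noindent\textbf{Result 2.} \emph{In both models, for every $\gamma>0$, uniformly in $t_a$ and in bounded $y$,}
\begin{equation}
b\,P(v_0t-yb,t)=\int_{[0,\infty)}f(l/\sigma-y)\,d\Lambda(l)+o(\Lambda(\sigma)),
\label{front}
\end{equation}
\emph{where $d\Lambda$ includes the atom $\Lambda(0)$ at the origin.}

\medskip
\emph{Proof.} Fix $\beta\in(H,1)$. We first show that
\begin{equation}
bP=\langle f(L/\sigma-y)\rangle+o(\Lambda(\sigma)).
\label{mid}
\end{equation}
In model P this holds with no error. In model R, let $\varpi(w)$ be the PDF of $W/b$ given the durations and directions of all flights, so that $bP=\langle\varpi(L/\sigma-y)\rangle$. Let $W'$ be the part of $W/b$ that does not come from the longest flight, and put $q=(t/\theta)^H$. Then $\varpi(w)$ is the average of $qf(\pm q(w-W'))$ over $W'$, the sign being the direction of that flight.

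For independent centered variables and $M\ge2$, the Marcinkiewicz--Zygmund inequality gives $\langle|\sum X_i|^M\rangle\le C_M(\sum\langle|X_i|^M\rangle^{2/M})^{M/2}$. Since $\sum\theta_i^{2H}\le t^{2H}$, all conditional moments of $W'$ are bounded. Using $1+|w|\le(1+|w-W'|)(1+|W'|)$ we obtain
\begin{equation}
\varpi(w)\le C_M\,q\,(1+|w|)^{-M}\quad\text{for every }M.
\label{kernel}
\end{equation}
Also, $q$ is at most the number of flights, so $\langle q^2\rangle\le Ct^2$. We split the average into four parts.

(a) The event $L>t^\beta$ contributes less than any power of $t$, by Eq.~(\ref{kernel}).

(b) The event $L\le t^\beta$, $\theta<\delta t$ contributes $o(t^{-\gamma})$ for a small fixed $\delta$, by Result 1(iii) and the Cauchy--Schwarz inequality. On the remaining events $q\le C$.

(c) For a large constant $Y$, the range $Y\sigma<L\le t^\beta$ contributes at most $C\sum_{j\ge Y}j^{-3}\Lambda((j+1)\sigma)\le C\Lambda(\sigma)/Y$.

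(d) Let $L\le Y\sigma$. By Result 1(ii), up to probability $o(\Lambda(\sigma))$ the longest flight points to the right and $\theta\ge(1-\epsilon)t$. Then $q=1+O(\epsilon)$ and $\langle W'^2\rangle\le\epsilon^{2H}$, so $\sup_w|\varpi(w)-f(w)|\le C\epsilon^H$.

The bounds (a)--(c) also hold with $f$ in place of $\varpi$. Taking $t\to\infty$, then $\epsilon\to0$, then $Y\to\infty$ proves Eq.~(\ref{mid}).

Finally, $\langle f(L/\sigma-y)\rangle=-\int_0^\infty f'(w-y)G(\sigma w)\,dw$. Result 1(i), the bound $\Lambda(\sigma w)\le2(1+w)\Lambda(\sigma)$ and the rapid decay of $f'$ allow us to replace $G$ by $\Lambda$ with an error $o(\Lambda(\sigma))$. Integrating back by parts gives Eq.~(\ref{front}). \hfill$\square$

\medskip
Equation (\ref{old}) keeps only the term $\frac12\Phi(t)$ of $\Lambda$. For $\gamma>1$ this is justified when $t_a/\sigma\to\infty$, because Eq.~(\ref{Phi}) then gives $\Phi(t)\gg\sigma\Psi(t)$. In particular, the equilibrated scalings of model $B$ in Ref.~\cite{dzh} are confirmed. If instead $v_0t_a/b\to A<\infty$, Eq.~(\ref{front}) becomes
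\begin{equation}
2v_0\mu\,t^{\gamma}P\to S(y)=A\,f(-y)+\int_{-y}^\infty f(w)\,dw .
\label{step}
\end{equation}
For a non-equilibrated start $A=0$, and \emph{the front is a step}: an error function if the noise is Gaussian. Its height exceeds that of the unscattered walkers by a factor of order $t^H$, and equals the edge value of the infinite density of Ref.~\cite{reb}.

The front still identifies the fluctuations, but through its derivative. The function $S'$ has unit integral, first moment $-A$ and second moment one, which fixes both $A$ and the scale $b$. Then $T(y)=\int_{-y}^\infty f$ is the unique bounded solution of $AT'+T=S$.

For $\gamma<1$ and $t_a=0$, Eq.~(\ref{front}) gives a fractional integral of the noise PDF,
\begin{equation}
b\,(t/\sigma)^{\gamma}P\to\frac{\sin\pi\gamma}{\pi}\int_0^\infty w^{\gamma-1}f(w-y)\,dw .
\end{equation}
This is a skewed peak of height of order $t^{-\gamma-H(1-\gamma)}$.

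\subsection{Slope of the propagator}

A monotone limit does not exclude a local maximum. To decide whether there is one, we consider from now on model P with $\gamma>1$ and the standard flight-time distribution \cite{rmp},
\begin{equation}
\Psi(\tau)=(1+\tau)^{-\gamma},\qquad \mu=1/(\gamma-1).
\label{lomax}
\end{equation}

\noindent\textbf{Result 3.} \emph{Let $t_a=O(\sigma)$ and $y_a=2\sigma/\{\mu[1+U(t_a)]\}$. There is $\delta_0>0$ such that, uniformly in $0\le z\le\delta_0t$,}
\begin{equation}
\mu t^\gamma\,\cP'(z)=\underbrace{g(z)}_{J_1}-\underbrace{\frac y{y_a}\,g(z)}_{J_2}-\underbrace{\frac1{\mu(z+\sigma)^\gamma}}_{J_3}+\underbrace{\frac{4\gamma}t}_{J_4}+E,
\label{slope}
\end{equation}
\emph{where $|E|\le[Cz/t+o(1)](J_1+J_2+J_3+J_4)$ and $C\delta_0\le1/4$.}

\medskip
The term $J_1$ is the slope of the step, and $J_2$ comes from walkers that have never moved to the left. The term $J_4$ is the edge slope of the infinite density \cite{reb}. The term $J_3$ reflects the slow decay of the renewal rate to $1/\mu$, and it can create a hump without any aging.

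\emph{Proof. Step 1: branch-cut integrals.} We have $\Psi(\tau)=\int_0^\infty e^{-\lambda\tau}\rho(\lambda)\,d\lambda$ with $\rho=\lambda^{\gamma-1}e^{-\lambda}/\Gamma(\gamma)$. So $\overline\Psi(s)=\int\rho\,d\lambda/(s+\lambda)$ is analytic off the negative axis, and $\Ima\overline\Psi=-\pi\rho(\lambda)$ on the upper bank $s=-\lambda+i0$. Rotating the Laplace integral gives
\[
\overline\Psi(s)=-i\int_0^\infty e^{isw}(1-iw)^{-\gamma}dw,\qquad \Ima s\ge0 .
\]
Hence $\overline\Psi$ is bounded and continuous up to the cut, $\overline\Psi(0)=\mu$, and $s\overline\Psi=1+O(1/|s|)$ at infinity. Moreover, $s\overline\Psi$ is positive for $s>0$ and has a positive imaginary part in the upper half-plane and on the upper bank. It therefore vanishes only at $s=0$, and $\kappa$ is bounded.

The same rotation in Eq.~(\ref{Phi}) bounds $|\overline\Phi|$ and $|s\overline\Phi|$ by $CU(t_a)\le C\sigma$, and on the bank $|\Ima\overline\Phi|\le\pi U(t_a)\rho$. As $\overline\varphi=1-s\overline\Phi$, on the bank we have
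\begin{equation}
|\kappa-1|\le C\lambda,\quad|\Ima\kappa|\le C\lambda\rho,\quad|\overline\varphi-1|\le C\sigma\lambda,\quad|\Ima\overline\varphi|\le C\sigma\lambda\rho .
\label{bank}
\end{equation}
All transforms inverted below are $O(1/|s|)$ at infinity, so the Bromwich contour can be wrapped around the cut.

The renewal rate $u=U'$ has the transform $1/(s\overline\Psi)-1$. This gives
\begin{equation}
u(l)=\frac1\mu+\int_0^\infty\frac{\rho\,e^{-\lambda l}}{\lambda|\overline\Psi|^2}\,d\lambda .
\label{u}
\end{equation}
Thus $u'$ is continuous and strictly negative on $[0,\infty)$, and $u'(l)\sim-\mu^{-2}l^{-\gamma}$.

Let $\nabla\Delta_n=\Delta_{n+1}-\Delta_n$. Since $\kappa-1=-s\overline\Psi\kappa$, for $i,j\le2$ we have
\begin{equation}
\partial_r^i\nabla^j\Delta_n^a(r)=-\frac{(-1)^i}\pi\int_0^\infty\lambda^{i+j}\Ima\big[\overline\Psi^{\,j+1}\kappa^{n+j+1}\overline\varphi\big]e^{-\lambda r}d\lambda .
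\label{cut}
\end{equation}
The imaginary part of a product is bounded by the sum, over the factors, of the modulus of the imaginary part of one factor times the moduli of the others. By Eq.~(\ref{bank}), there is thus $\epsilon_0>0$ such that for $n\le\epsilon_0t$ the imaginary part in Eq.~(\ref{cut}) is at most $C\rho\,(1+\lambda t)^2e^{\lambda t/4}$ in modulus. Hence
\begin{equation}
|\partial_r^i\nabla^j\Delta^a_n(r)|\le Ct^{-\gamma-i-j},\qquad n\le\epsilon_0t,\quad t/2\le r\le t .
\label{bound}
\end{equation}
For $n=0,1$ and $\lambda=O(1/t)$, the same imaginary part is $-\pi(j+1)\mu^j\rho\,[1+o(1)]$. Dominated convergence gives
\begin{equation}
\Delta_n^a\sim\Psi(r),\qquad\partial_r\Delta_n^a\sim-\psi(r),\qquad\nabla\Delta_n^a\sim2\mu\psi(r).
\label{lead}
\end{equation}
Equations (\ref{bound}) and (\ref{lead}) also hold for $\Delta_n$, with $\overline\varphi$ replaced by $1$.

\emph{Step 2: expansion of $G$.} Put $V=U-1$, $B=V*V$ and $B_a=V_a*V$. Two summations by parts in Eq.~(\ref{exact}), using $\sum_{m>n}F_m=V*F_n$, give
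\begin{align}
2G={}&\Phi+\Delta_0^a+V\Delta_1^a+V_a\Delta_0+B\,\nabla\Delta_1^a+B_a\nabla\Delta_0\nonumber\\
&+\sum_{n\ge1}\big[(B*F_n)\nabla^2\Delta_n^a+(B_a*F_n)\nabla^2\Delta_{n-1}\big].
\label{parts}
\end{align}
The argument of $\Phi$ and of the $\Delta$'s is $t-l$, and that of the other functions is $l$. Let $G_1$ be obtained by keeping only $n\le\epsilon_0t$ in the sum. The $\Delta$'s are probabilities and $F_n(l)\le e^l\,\overline\psi(1)^n$. So $|G-G_1|\le Ce^{-ct}$ on $[0,2\delta_0t]$ if $\delta_0$ is small.

We have $B_a(0)=B_a'(0)=0$ and
\[
B_a''(l)=u(0)u(t_a+l)+\int_0^lu'(l-l')\,u(t_a+l')\,dl' .
\]
This is bounded and tends to $\mu^{-2}$ as $l\to\infty$, uniformly in $t_a$. The function $B$ is the case $t_a=0$. It follows that the $i$th derivative of $B_a*F_n$, $i\le2$, is at most $Cl^{2-i}F_n(l)$ in modulus. By Eq.~(\ref{bound}), the truncated sum contributes $O(U(l)\,t^{-\gamma-2})$ to $G_1''$, and it contributes nothing to $G_1(0)$ or $G_1'(0)$. Also $|\Phi^{(i)}|\le C\sigma t^{-\gamma-i}$. Therefore
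\begin{equation}
t^\gamma G_1(0)\sim\tfrac12[1+U(t_a)],\qquad t^\gamma G_1'(0)=\tfrac12[u(0)+u(t_a)]+o(1),
\label{edge}
\end{equation}
and
\begin{align*}
2G_1''={}&u'(l)\Delta_1^a+u'(t_a+l)\Delta_0-2u(l)\,\partial_r\Delta_1^a-2u(t_a+l)\,\partial_r\Delta_0\\
&+B''\nabla\Delta_1^a+B_a''\nabla\Delta_0+O\big((l+\sigma)t^{-\gamma-2}\big).
\end{align*}
By Eq.~(\ref{lead}), each of the last four explicit terms is asymptotic to $2\psi(t-l)/\mu$ for large $l$. For bounded $l$ these terms are $O(t^{-\gamma-1})$, which is negligible next to the first term because $u'<0$. With $K(l)=\frac12[u'(l)+u'(t_a+l)]$ we obtain
\begin{equation}
t^\gamma G_1''(l)=K(l)+\frac{4\gamma}{\mu t}+e(l),\qquad|e(l)|\le[Cl/t+o(1)]\,\big(|K(l)|+1/t\big).
\label{second}
\end{equation}

\emph{Step 3: Gaussian smoothing.} By Eq.~(\ref{conv}), $\cP'(z)=\int_0^\infty g''(z-l)G(l)\,dl$. Cut the integral at $2\delta_0t$, replace $G$ by $G_1$, and integrate twice by parts. Up to errors smaller than any power of $t$,
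\begin{equation}
\cP'(z)=G_1(0)\,g'(z)+G_1'(0)\,g(z)+\int_0^{2\delta_0t}g(z-l)\,G_1''(l)\,dl .
\label{ibp}
\end{equation}
By Eq.~(\ref{edge}), the first term gives $-J_2$. The constant in Eq.~(\ref{second}) gives $J_4+o(J_1+J_4)$, because the Gaussian mass at $l<0$ is $O(\sigma g(z))$. We claim that
\begin{equation}
\int_0^{2\delta_0t}g(z-l)K(l)\,dl=g(z)\int_0^\infty K\,dl-\frac{J_3}{\mu}+o(J_1+J_3).
\label{claim}
\end{equation}
Recall that $|K|\le C(1+l)^{-\gamma}$, and that $K\sim-\mu^{-2}l^{-\gamma}$ for $l\gg\sigma$. It suffices to treat sequences along which $y$ is bounded or tends to infinity.

For bounded $y$, the ratio $g(z-l)/g(z)$ is bounded and tends to one at fixed $l$, while $J_3=o(J_1)$. Dominated convergence gives the claim.

For $y\to\infty$ we use three ranges. The range $l>(1-\epsilon)z$ gives $-\mu^{-2}z^{-\gamma}[1+O(\epsilon)]$. The range $\sigma/y<l\le(1-\epsilon)z$ gives at most $Cz^{-\gamma}y^{2\gamma}e^{-\epsilon^2y^2/2}=o(J_3)$. In the range $l\le\sigma/y$ the ratio $g(z-l)/g(z)$ is at most $3$. If $y\le\ln t$, dominated convergence gives $g(z)[\int K+o(1)]$ for this range. If $y>\ln t$, then $g(z)$ is smaller than any power of $t$. This proves Eq.~(\ref{claim}).

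Since $\int_0^\infty K=1/\mu-\frac12[u(0)+u(t_a)]$, the first term of Eq.~(\ref{claim}) combines with $G_1'(0)g(z)$ to give $J_1$. Finally, only $l\le z+\sqrt{\sigma t}$ matters in Eq.~(\ref{ibp}), and $K$ has constant sign. So Eq.~(\ref{claim}) also bounds the contribution of $e(l)$ as stated. Decreasing $\delta_0$ ensures $C\delta_0\le1/4$. \hfill$\square$

\subsection{Ballistic humps}

We call $z\le\delta_0t$ the ballistic region, and a local maximum of the propagator in it a hump. Define
\begin{equation}
y_*=\sqrt{2(\gamma-1)H\ln t},\quad y_1=\sqrt{2(1-H)\ln t},\quad z_m=\Big(\frac t{4\gamma\mu}\Big)^{1/\gamma},\quad t_c=\frac b{v_0y_1}.
\end{equation}

\noindent\textbf{Result 4.} \emph{Consider model P with Eq.~(\ref{lomax}) and $\gamma>1$. Fix a small $\epsilon>0$ and let $t$ be large.}

(i) \emph{If $\gamma H<1$, there is a hump at every age. For $t_a=O(\sigma)$ put $z_0=\sigma\min(y_a,y_*)$. Then $\cP$ increases for $z<(1-\epsilon)z_0$, decreases for $(1+\epsilon)z_0<z<(1-\epsilon)z_m$, and increases for $(1+\epsilon)z_m<z\le\delta_0t$.}

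(ii) \emph{If $\gamma H\ge1$, there is a hump for $t_a>(1+\epsilon)t_c$. For $t_a<(1-\epsilon)t_c$ the propagator is strictly monotone in the whole ballistic region.}

\medskip
\emph{Proof.} If $t_a/\sigma\to\infty$, the rescaled front converges to a Gaussian by Result 2, so there is a hump. By passing to subsequences we may therefore assume $t_a=O(\sigma)$, so that $y_a\ge c$. For $z\le0$, Eq.~(\ref{conv}) gives $\cP'>0$. For $z>0$ we use Eq.~(\ref{slope}) and the relations
\begin{equation}
\frac{J_1}{J_3}=\text{const}\times(1+y)^\gamma e^{(y_*^2-y^2)/2},\qquad\frac{J_1}{J_4}=\text{const}\times e^{(y_1^2-y^2)/2},\qquad\frac{J_3}{J_4}=\Big(\frac{z_m}{z+\sigma}\Big)^\gamma .
\label{ratios}
\end{equation}

(i) Here $z_m/\sigma$ grows as a power of $t$. For $z<(1-\epsilon)z_0$ we have $J_1-J_2\ge\epsilon J_1$ and $J_3=o(J_1)$, so $\cP'>0$. In the middle range, $J_3$ exceeds $J_4$ by a fixed factor, and either $J_2\ge(1+\epsilon)J_1$ or $J_1=o(J_3)$. So $\cP'<0$ there. In the last range $J_1$ and $J_2$ are negligible, and $J_4$ exceeds $J_3$ by a fixed factor. This gives $\cP'>0$ as long as $z=o(t)$. Once $z\gg z_m$ we have $J_3=o(J_4)$, and $C\delta_0\le1/4$ keeps the sign.

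(ii) Here $z_m=O(\sigma)$. Thus $J_3=o(J_1)$ for bounded $y$ and $J_3=o(J_4)$ for $y\to\infty$, and $J_3$ may be dropped. As $\mu U(t_a)\sim t_a$ for large $t_a$, the two conditions on the age mean that $y_a/y_1$ stays below or above one by a fixed margin.

In the first case $\cP'>0$ for $y$ slightly below $y_a$. Slightly above $y_a$ we have $J_2-J_1\ge cJ_1\gg J_4$, so $\cP'<0$ and there is a hump.

In the second case, choose $\epsilon'>0$ with $(1+2\epsilon')y_1<y_a$. For $y\le(1+\epsilon')y_1$ we have $J_1-J_2\ge cJ_1$. For larger $y$ both $J_1$ and $J_2$ are $o(J_4)$. So $\cP'>0$ throughout. \hfill$\square$

\medskip
Equation (\ref{slope}) also gives the shape of the non-equilibrated hump. Let $t_a=0$ and $\gamma H<1$, so that $\gamma<2$ and $z_0=\sigma y_*$. Since $y_a=\sigma/\mu$, the term $J_2$ is negligible. Equation (\ref{step}) and the integral of Eq.~(\ref{slope}) give the background level $\cP(z_m)\sim t^{-\gamma}/\mu$.

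Now integrate Eq.~(\ref{slope}) from $pz_0$ to $z_m$, with $p>0$ fixed. The term $J_3$ gives $(pz_0)^{1-\gamma}[1+o(1)]$, and $J_4$ gives $O(z_m^{1-\gamma})$. The term $J_1$ gives $\sigma^{-p^2(\gamma-1)}$ up to a logarithmic factor. It is therefore dominant for $p<1$, where the density lies below the background, and negligible for $p>1$. Hence
\begin{equation}
\frac{\cP(pz_0)}{\cP(z_m)}-1\sim(pz_0)^{1-\gamma},\qquad p>1 .
\label{shape}
\end{equation}
Since $J_1$ can only lower the excess, the peak value is the limit $p\downarrow1$. On the scale $z_0$ the hump is thus a vertical wall followed by a power-law tail. Its width at half height is $(2^{1/(\gamma-1)}-1)\,by_*$ in $x$, to leading order. Its area above the background is dominated by $z$ of order $z_m$, and is asymptotic to
\begin{equation}
\frac{t^{-\gamma}}{\mu^2}\int_0^{z_m}z\,(z^{-\gamma}-z_m^{-\gamma})\,dz=\frac{\gamma\,t^{-\gamma}z_m^{2-\gamma}}{2(2-\gamma)\mu^2}.
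\end{equation}

For model $B$, where $H=1/2$, the non-equilibrated hump exists exactly when $\gamma<2$. It lags behind the cone by $\sqrt{(\gamma-1)Dt\ln t}$. For $\gamma\ge2$ the critical age is $t_c=v_0^{-1}\sqrt{Dt/\ln t}$. Table~\ref{tab} compares the scalings with the earlier prediction.

\begin{table}[h]
\caption{Ballistic humps of model $B$ for $\gamma>1$. In the second row, the height and the area are measured from the background $t^{-\gamma}/(2v_0\mu)$.}
\label{tab}
\begin{tabular}{|l|c|c|c|c|}\hline
Initial condition & lag & width & height & area\\ \hline
non-eq., according to Ref.~\cite{dzh} & $0$ & $t^{1/2}$ & $t^{-\gamma-1/2}$ & $t^{-\gamma}$\\ \hline
non-eq., $1<\gamma<2$ & $(t\ln t)^{1/2}$ & $(t\ln t)^{1/2}$ & $t^{-\gamma}(t\ln t)^{(1-\gamma)/2}$ & $t^{2/\gamma-1-\gamma}$\\ \hline
non-eq., $\gamma\ge2$ & \multicolumn{4}{c|}{no hump}\\ \hline
eq., in agreement with Ref.~\cite{dzh} & $o(t^{1/2})$ & $t^{1/2}$ & $t^{1/2-\gamma}$ & $t^{1-\gamma}$\\ \hline
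\end{tabular}
\end{table}

For the non-equilibrated model $A$, with velocity PDF $h$ and $1<\gamma<2$, the corresponding conclusion can be read from Ref.~\cite{reb}. There the limit of $t^\gamma P(vt,t)$, $v>0$, is proportional to
\[
\int_v^\infty h(v')\big[\gamma v'^{\gamma}v^{-\gamma-1}-(\gamma-1)v'^{\gamma-1}v^{-\gamma}\big]dv' .
\]
The bracket is positive and decreasing in $v$ for $v<v'$. So this model has no hump on the ballistic scale.

\section{Conclusions}

We have determined the front of a L\'evy walk with fluctuating velocity for any flight-time exponent and any age. For $\gamma>1$, unscattered walkers dominate it only when the age greatly exceeds $t^H$. In younger ensembles the front contains a step, whose profile still determines the noise distribution. For Gaussian noise, a non-equilibrated ensemble has humps exactly when $\gamma H<1$, that is, when the noise width $t^H$ is small compared with the L\'evy scale $t^{1/\gamma}$. Beyond this threshold, humps are a sign of aging, and they disappear once $t_c(t)$ overtakes the age. A missing or displaced hump is therefore not evidence against a L\'evy walk with velocity fluctuations.

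Results 1 and 2 hold for every flight-time PDF with a power-law tail. Results 3 and 4 are proved for persistent Gaussian noise and the distribution (\ref{lomax}), which includes the original model $B$. They leave open the window $t_a/t_c\to1$. They also locate the hump only to leading order in $\ln t$, so at finite times the zero of Eq.~(\ref{slope}) should be used instead.

\end{document}
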